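\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Alph}{\mathbb{A}}
\newcommand{\bin}{\mathsf{b}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]

\begin{document}

\title[Approximate three-dot relations]{An approximate three-dot relation forces near-periodicity or positive entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a stationary process has a pairwise independent self-joining in which each symbol
of the third copy is nearly determined by the corresponding symbols of the other two. We prove that
the process is then nearly periodic, or has entropy close to $\log N$ for an integer $N\ge2$, with
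constants independent of the alphabet. We deduce a universal bound on triple correlations in the
pairwise independent joinings of all weakly mixing systems of zero entropy, and we show that no
pairwise independent self-joining of an aperiodic zero-entropy process is given by a finitary code
of finite expected length.
\end{abstract}

\maketitle

\section{Joinings, three-dot relations and entropy}

\subsection{Pairwise independent joinings}

A \emph{system} is an automorphism of a Lebesgue probability space. A \emph{joining} of three systems
$(X_i,\mu_i,T_i)$ is a $T_1\times T_2\times T_3$-invariant probability with marginals $\mu_1,\mu_2,\mu_3$.
It is \emph{pairwise independent} if any two of its coordinates are independent. The basic example
other than the product measure consists of two independent sequences of fair signs and their termwise product.

This \emph{three-dot relation} is what prevents threefold mixing in Ledrappier's $\ZZ^2$-action \cite{led}.
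De la Rue \cite{rue04} reproduced it in an extension of the triadic odometer, which is twofold but not
threefold mixing relative to its base. He related this example to two problems in the absolute setting.
The first is Rokhlin's question whether mixing implies threefold mixing, which is answered affirmatively
in the recent preprint \cite{oai}. The second goes back to del Junco and Rudolph \cite{djr}:
\emph{can a weakly mixing system of zero entropy have a pairwise independent self-joining which is not
the product measure?} Here the joining need not be a limit of off-diagonal measures, and the question
is still open (see \cite[Section~3]{kou}).

Two kinds of partial answers are known. One can restrict the system: there is no such joining for
singular spectrum (Host \cite{host}), nor for mixing systems of finite rank (Ryzhikov \cite{ryz93}, after
Kalikow \cite{kal}). One can also allow every system and restrict the joining. A finite-valued process
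is periodic or has positive entropy if, in some pairwise independent self-joining, the third copy is
the sum modulo~2 of the other two (Ryzhikov \cite{ryz93a}; see \cite[Section~1.3]{jr}), a letter-to-letter
function of them (de la Rue \cite{rue06}), or a continuous function of them (Janvresse and de la Rue \cite{jr}).

The results of the second kind need a relation of finite range which holds with probability one. They leave
room for a construction in which the relation is broken on a small proportion of the sites, as happens
when spacers are added in cutting and stacking. Compactness does not exclude this, since a sequence of fair
signs is a weak limit of weakly mixing processes of zero entropy. We do not settle the question of del Junco and
Rudolph, but we show that no such construction can answer it.

\subsection{The defect of a triple}

All processes take their values in a finite alphabet $\Alph$, and none is assumed ergodic unless this is stated.
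Logarithms are natural, $H$ is Shannon entropy, and $h(\xi)$ is the entropy of the process $\xi$.
For a set $F$ of sites, $\xi_F$ stands for $(\xi_t)_{t\in F}$.

\begin{defi}
Let $\xi=(\xi_t)_{t\in\ZZ^d}$ be stationary. A \emph{triple} of $\xi$ consists of three jointly stationary
copies $\xi^1,\xi^2,\xi^3$ of $\xi$ such that $\xi^1$ and $\xi^2$ are independent. Its \emph{defect} is
$$ \delta\ :=\ \max\left\{H(\xi^1_0|\xi^2_0,\xi^3_0),\ H(\xi^2_0|\xi^1_0,\xi^3_0),\ H(\xi^3_0|\xi^1_0,\xi^2_0)\right\}. $$
\end{defi}

A pairwise independent self-joining is a triple. In that case the three conditional entropies are all equal to
$H(\xi^1_0,\xi^2_0,\xi^3_0)-2H(\xi_0)$, so that $\delta=H(\xi^3_0|\xi^1_0,\xi^2_0)$. Our main result is the following.

\begin{theorem}
\label{main}
For every $0<\varepsilon\le1/4$ there exists $\delta_0>0$, independent of the alphabet, with the following property.
If $(\xi_t)_{t\in\ZZ}$ has a triple of defect $\delta\le\delta_0$, then
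\begin{itemize}
\item either there exists $p\ge1$ such that $\PP(\xi_{jp}\neq\xi_0)\le12\delta$ for every $j\in\ZZ$,
\item or $|h(\xi)-\log N|\le\varepsilon$ for some integer $N\ge2$.
\end{itemize}
\end{theorem}

This gives a constraint on \emph{every} pairwise independent joining of \emph{every} weakly mixing
system of zero entropy. Total ergodicity is in fact enough, and the other two systems are arbitrary.

\begin{theorem}
\label{gap}
There is an absolute constant $c>0$ with the following property. Let $T_1$ be totally ergodic with zero entropy,
and let $\lambda$ be a pairwise independent joining of $T_1$ with any two systems $T_2,T_3$. If
$f_i\colon X_i\to[-1,1]$ are measurable and $\int f_1\,d\mu_1=0$, then
$$ \left|\int f_1(x_1)f_2(x_2)f_3(x_3)\,d\lambda\right|\ \le\ 1-c. $$
\end{theorem}

The same bound holds for a joining of $r\ge3$ systems in which any $r-1$ coordinates are independent:
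group the last $r-2$ of them into one system.

Janvresse and de la Rue ask at the end of \cite{jr} what happens when their continuous function is only
measurable. We extend their dichotomy to a class of measurable codes. No smallness assumption is needed here.

\begin{theorem}
\label{finitary}
Assume that $(\xi_t)_{t\in\ZZ}$ has a pairwise independent self-joining such that
\begin{equation}
\label{summable}
\sum_{r\ge0}H\bigl(\xi^3_0\,\big|\,\xi^1_{[-r,r]},\xi^2_{[-r,r]}\bigr)\ <\ \infty .
\end{equation}
Then $\xi$ is periodic or has positive entropy.
\end{theorem}

Condition \eqref{summable} holds when $\xi^3$ is a finitary code of $(\xi^1,\xi^2)$ with finite expected length,
because the term of index $r$ is at most $\log|\Alph|$ times the probability that the coding radius exceeds $r$.
We shall see that the theorem fails if the terms are only $O(1/r)$.

\subsection{Random fields}

Theorem~\ref{main} is the one-dimensional case of an integrality statement. For a nonempty
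$I\subset\{1,\ldots,d\}$, let $Q^I_n$ be the set of $t\in\ZZ^d$ with $0\le t_i<n$ for $i\in I$ and $t_i=0$ for
$i\notin I$. We write $Q_n$ when $I=\{1,\ldots,d\}$. The entropy of $\xi$ in the directions $I$ is
$$ h_I\ :=\ \lim_n n^{-|I|}H(\xi_{Q_n^I})\ =\ \inf_n n^{-|I|}H(\xi_{Q_n^I}). $$
Let $K_\varepsilon(n)$ be the infimum of $H(\zeta)$ over the finite-valued random variables $\zeta$ such that
$$ \frac1{n^d}\sum_{t\in Q_n}H(\xi_t|\zeta)\ \le\ \varepsilon . $$
This is a variant of the slow entropy of Katok and Thouvenot \cite{kt}.

\begin{theorem}
\label{fields}
For every $d\ge1$ and $0<\varepsilon\le1/4$ there exists $\delta_0=\delta_0(d,\varepsilon)\in(0,1/96]$ with the
following property. If $(\xi_t)_{t\in\ZZ^d}$ has a triple of defect $\delta\le\delta_0$, then there is an integer
$k\in\{0,\ldots,d\}$ such that $K_\varepsilon(n)=O(n^k)$ and
\begin{itemize}
\item if $k=0$, then $\PP(\xi_t\ne\xi_0)\le12\delta$ for all $t$ in a subgroup of finite index of $\ZZ^d$;
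\item if $k\ge1$, then $K_\varepsilon(n)\ge(\log2-2\varepsilon)\,n^k$ for all $n$, and $|h_I-\log N|\le\varepsilon$
for some $I$ of cardinality $k$ and some integer $N\ge2$.
\end{itemize}
\end{theorem}

For Ledrappier's field $k=1$. In de la Rue's extension, the corresponding exponent relative to the base is
$\log2/\log3$. Theorem~\ref{fields} says that a fractional exponent cannot occur in the absolute setting,
even if errors are allowed.

\section{A triple with small defect has an integer exponent}

In this section we prove Theorem~\ref{fields}, and with it Theorem~\ref{main}. We consider a triple of $\xi$
with defect $\delta$, and we set $W_t:=(\xi^1_t,\xi^2_t,\xi^3_t)$. The binary entropy function is denoted by $\bin$.

There are two steps. First, whichever sites are observed and in whichever order, most of them bring an amount of
information close to the logarithm of an integer. The use of the chain rule in this step follows Lindenstrauss,
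Meiri and Peres \cite{lmp}, who applied it to convolutions; related arguments for sums in groups appear in
\cite{ari,tao,hoch}. Applied to an interval, this step says nothing about a process of zero entropy. In the second
step we apply it to a sparse set of sites, chosen greedily, and we compare this set with its translates.

\subsection{The relation}

The entropy of a probability vector is at least minus the logarithm of its largest entry. By Jensen's inequality,
any two finite-valued random variables $a$ and $A$ therefore satisfy
\begin{equation}
\label{guess}
\EE\max_u\PP(a=u|A)\ \ge\ \exp\bigl(-H(a|A)\bigr)\ \ge\ 1-H(a|A).
\end{equation}
Hence each coordinate of $W_t$ equals a fixed function of the other two with probability at least $1-\delta$.
Let $R\subset\Alph^3$ be the set on which these three equations hold. Then
\begin{itemize}
\item $\PP(W_t\notin R)\le3\delta$ for every $t$;
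\item two distinct elements of $R$ differ in at least two coordinates.
\end{itemize}

\begin{lemma}
\label{twosites}
If $\PP(\xi_t\neq\xi_0)\le1/4$, then $\PP(\xi_t\neq\xi_0)\le12\delta$.
\end{lemma}

\begin{proof}
Put $\rho:=\PP(\xi_t\ne\xi_0)$. With probability $2\rho(1-\rho)$, exactly one of the events $\xi^1_t\ne\xi^1_0$ and
$\xi^2_t\ne\xi^2_0$ occurs. If moreover $W_0$ and $W_t$ are in $R$, then $\xi^3_t\neq\xi^3_0$. Thus
$\rho\ge2\rho(1-\rho)-6\delta$, that is, $\rho(1-2\rho)\le6\delta$.
\end{proof}

We write $\|\pi-\pi'\|:=\max_E|\pi(E)-\pi'(E)|$ for the total variation distance.

\begin{lemma}
\label{flat}
Let $\pi$ be a probability on $\Alph^3$ with two-dimensional marginals $\pi_{ij}$, and let $p_1,p_2,p_3$ be
probabilities on $\Alph$. Set $\alpha_i:=\max_up_i(u)$ and
$$ \tau\ :=\ \pi(\Alph^3\setminus R)+\sum_{i<j}\|\pi_{ij}-p_i\otimes p_j\|. $$
Then $|\alpha_1-\alpha_2|\le\tau$ and $\sum_up_1(u)\bigl(\alpha_1-p_1(u)\bigr)\le4\tau$.
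\end{lemma}

\begin{proof}
Choose $u$ with $p_1(u)=\alpha_1$, and let $E:=\{(v,w):(u,v,w)\in R\}$. Since
$\pi(\{u\}\times\Alph^2)\le\pi_{23}(E)+\pi(\Alph^3\setminus R)$, we have
$$ \alpha_1\ \le\ \tau+\sum_{(v,w)\in E}p_2(v)p_3(w). $$
Each row and each column of $\Alph^2$ contains at most one point of $E$. The last sum is therefore at most
$\min(\alpha_2,\alpha_3)$. It is also at most $(q_2+q_3)/2$, where $q_i:=\sum_vp_i(v)^2\le\alpha_i$.
The same holds after any permutation of the indices. The first bound then gives $|\alpha_i-\alpha_j|\le\tau$
for all $i,j$, and the second gives
$$ q_1\ \ge\ 2\alpha_3-2\tau-\alpha_2\ \ge\ \alpha_3-3\tau\ \ge\ \alpha_1-4\tau, $$
as required.
\end{proof}

\subsection{The information brought by one site}

For a finite set $F\subset\ZZ^d$ and a site $t$, we define
$$ \ell(t,F)\ :=\ 2H(\xi_t|\xi_F)+\delta-H(W_t|W_F). $$
This is nonnegative, since $H(W_t|W_F)\le H(\xi^1_t|\xi^1_F)+H(\xi^2_t|\xi^2_F)+\delta$.

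\begin{lemma}
\label{onestep}
For every $\eta>0$ there exists $\kappa>0$, depending only on $\eta$, such that if $\delta\le\kappa$ and
$\ell(t,F)\le\kappa$, then $|H(\xi_t|\xi_F)-\log N|\le\eta$ for some integer $N\ge1$.
\end{lemma}

\begin{proof}
Write $a_i:=\xi^i_t$, $A_i:=\xi^i_F$, $\ell:=\ell(t,F)$ and $\phi:=H(a_i|A_i)$. Suppose that the lemma fails for
some $\eta$. Then there is a sequence of counterexamples along which $\delta\to0$ and $\ell\to0$. All the data,
including the alphabet, may vary, and all limits below are taken along this sequence. Since
$\log(N+1)-\log N\to0$ as $N\to\infty$, the numbers $\phi$ are bounded.

Let $\pi$ be the conditional law of $(a_1,a_2,a_3)$ given $W_F$, and let $p_i$ be the conditional law of $a_i$
given $A_i$ alone. For $i<j$, the mean Kullback--Leibler divergence satisfies
$$ \EE\,D(\pi_{ij}\,\|\,p_i\otimes p_j)\ =\ 2\phi-H(a_i,a_j|W_F)\ \le\ \ell, $$
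because $H(W_t|W_F)\le H(a_i,a_j|W_F)+\delta$. With the notation of Lemma~\ref{flat}, Pinsker's inequality gives
$\EE\tau\le3\delta+3\sqrt{\ell/2}\to0$.

We first show that $p_1$ is nearly uniform on a set of deterministic size. By \eqref{guess}, $\EE\alpha_1$ is
bounded away from $0$, so we may assume that $\EE\alpha_1\to\theta>0$. The variables $\alpha_1$ and $\alpha_2$ are
independent and have the same law. Hence
$$ \EE|\alpha_1-\EE\alpha_1|\ \le\ \EE|\alpha_1-\alpha_2|\ \le\ \EE\tau\ \to\ 0. $$
Together with the second assertion of Lemma~\ref{flat}, this gives positive numbers $\gamma\to0$ such that
$$ \EE\sum_up_1(u)\,|p_1(u)-\theta|\ \le\ \gamma^2. $$
Let $J=J(A_1):=\{u:|p_1(u)-\theta|\le\gamma\}$. Then $\EE\,p_1(J)\ge1-\gamma$. As soon as $\gamma\le\theta/2$, we also have
$|J|\le2/\theta$ and $\bigl|p_1(J)-\theta|J|\bigr|\le2\gamma/\theta$. Thus $|J|\to1/\theta$ in probability.
It follows that $N:=1/\theta$ is an integer and that $\PP(|J|=N)\to1$. We replace $J$ by the empty set whenever
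$|J|\neq N$. Now $|J|\le N$ always, and $\beta:=\PP(a_1\notin J(A_1))\to0$.

By \eqref{guess}, $\liminf\phi\ge\log N$. As the alphabet is not bounded, the opposite inequality requires a control
of the entropy carried by the symbols outside $J$. For $i=1,2$, let $E_i$ be the event $a_i\notin J(A_i)$.
To bound $H(a_1,a_2|A_1,A_2,a_3)$, we reveal whether $E_1$ and $E_2$ occur, at a cost of at most $2\bin(\beta)$,
and we add the contributions of three cases.
\begin{itemize}
\item On $E_1^c$, the variable $a_1$ takes at most $N$ values given $A_1$. Moreover,
$\PP(E)H(a_2|a_1,a_3,E)\le\delta$ for any event $E$. This case contributes at most $\PP(E_1^c)\log N+\delta$.
\item In the same way, $E_1\cap E_2^c$ contributes at most $\PP(E_1\cap E_2^c)\log N+\delta$.
\item Since $(A_1,a_1)$ and $(A_2,a_2)$ are independent, $E_1\cap E_2$ contributes at most
$2\beta^2H(a_1|A_1,E_1)\le2\beta\phi$.
\end{itemize}
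Therefore
\begin{align*}
2\phi-\ell\ \le\ H(W_t|W_F)\ &\le\ H(a_3|A_3)+H(a_1,a_2|A_1,A_2,a_3)\\
&\le\ \phi+\log N+2\bin(\beta)+2\delta+2\beta\phi .
\end{align*}
Hence $\limsup\phi\le\log N$. So $\phi\to\log N$, which is a contradiction.
\end{proof}

\begin{prop}
\label{quantized}
For every $0<\eta<1$ there exists $\delta_1(\eta)>0$ with the following property. If $\delta\le\delta_1(\eta)$ and
$t_1,\ldots,t_m$ are any sites, then all but at most $\eta m$ of the numbers
$H(\xi_{t_j}|\xi_{t_1},\ldots,\xi_{t_{j-1}})$, $1\le j\le m$, are within $\eta$ of the logarithm of a positive integer.
\end{prop}

\begin{proof}
Let $F_j:=\{t_1,\ldots,t_j\}$. By the chain rule and the independence of $\xi^1$ and $\xi^2$,
$$ \sum_{j=1}^m\ell(t_j,F_{j-1})\ =\ 2H(\xi_{F_m})+m\delta-H(W_{F_m})\ \le\ m\delta . $$
The terms are nonnegative, so at most $m\delta/\kappa$ of them exceed the number $\kappa$ of Lemma~\ref{onestep}.
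We take $\delta_1(\eta):=\eta\kappa$.
\end{proof}

\subsection{The greedy set and its translates}

We now fix $d$ and $\varepsilon$, set
$$ \eta\ :=\ \frac{\varepsilon}{12\cdot2^d},\qquad \delta_0\ :=\ \min\bigl(\delta_1(\eta),1/96\bigr), $$
and assume that $\delta\le\delta_0$.

Let $\NN=\{0,1,\ldots\}$. We order $\NN^d$ by the sum $|t|$ of the coordinates, and lexicographically when the sums
are equal. This order $\prec$ is preserved by translations, and each set $\Delta_n:=\{t\in\NN^d:|t|<n\}$ is a finite
initial segment. We construct $S\subset\NN^d$ by examining the sites in this order. At the site $t$ we compute
$$ \phi(t)\ :=\ H\bigl(\xi_t\,\big|\,\xi_s,\ s\in S,\ s\prec t\bigr), $$
and we put $t$ in $S$ if and only if $\phi(t)>\eta$. The set $S$ plays the part of the standard monomials in
Macaulay's computation of Hilbert functions \cite{mac}.

Let $S_n:=S\cap\Delta_n$ and $G:=\{t\in S:\phi(t)\ge\log2-\eta\}$. We apply Proposition~\ref{quantized} to the
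sites of $S_n$ in increasing order. The integer $1$ is excluded by the definition of $S$, so
\begin{equation}
\label{good}
|S_n\setminus G|\ \le\ \eta|S_n| .
\end{equation}

The next lemma is the key point. Its error term is proportional to $|S_n|$, however sparse $S$ may be,
and it does not depend on the translation.

\begin{lemma}
\label{translates}
For every $L\in\NN^d$ and every $n$,
$$ \bigl|\{t\in S_n:\ t-L\in\NN^d\setminus G\}\bigr|\ \le\ 6\eta|S_n|. $$
\end{lemma}

\begin{proof}
We interleave $S$ and its translate. Let $U:=\bigl(S\cup(S+L)\bigr)\cap\Delta_n$, and for $t\in U$ let
$$ \psi(t)\ :=\ H\bigl(\xi_t\,\big|\,\xi_s,\ s\in U,\ s\prec t\bigr). $$
Every point of $S$ or of $S+L$ which precedes $t$ belongs to $U$. Hence $\psi(t)\le\phi(t)$ and, by stationarity,
$\psi(t)\le\phi(t-L)$ whenever $t-L\in\NN^d$. In particular $\psi\le\eta$ on $U\setminus S$, and also on
$$ B\ :=\ \{t\in S_n:\ t-L\in\NN^d\setminus S\}. $$
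Each of these two sets has at most $|S_n|$ elements. The chain rule gives
$$ \sum_{t\in S_n}\phi(t)\ =\ H(\xi_{S_n})\ \le\ H(\xi_U)\ =\ \sum_{t\in U}\psi(t)\ \le\
   \sum_{t\in S_n\setminus B}\phi(t)+2\eta|S_n| . $$
Thus $\sum_{t\in B}\phi(t)\le2\eta|S_n|$. Since $\phi\ge1/2$ on $G$, we get $|B\cap G|\le4\eta|S_n|$, and then
$|B|\le5\eta|S_n|$ by \eqref{good}. The other sites to be counted satisfy $t-L\in S_n\setminus G$, and by
\eqref{good} there are at most $\eta|S_n|$ of them.
\end{proof}

\subsection{Proof of Theorem~\ref{fields}}

Let $k$ be the largest cardinality of a nonempty set $I$ such that $h_I\ge\log2-\varepsilon$, and let $k:=0$ if
there is no such set.

\begin{prop}
\label{growth}
We have $|S_n|=O(n^k)$.
\end{prop}

\begin{proof}
We may assume that $k<d$. Choose $M$ so large that $H(\xi_{Q^I_M})\le(\log2-\varepsilon)M^{k+1}$ for every $I$ of
cardinality $k+1$, and fix such an $I$. If $F\subset\NN^d$ is a translate of $Q_M^I$, the chain rule gives
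$$ (\log2-\varepsilon)|F|\ \ge\ H(\xi_{F\cap S})\ \ge\ \sum_{s\in F\cap S}\phi(s)\ \ge\ (\log2-\eta)\,|F\cap G| . $$
Since $\eta\le(1-\log2)\varepsilon$, this implies $|F\setminus G|\ge\varepsilon|F|$.

Let $S_n^I$ be the set of $t\in S_n$ such that $t_i\ge M$ for all $i\in I$. For $t\in S_n^I$ we can take $F=t-Q_M^I$.
So $t-L\in\NN^d\setminus G$ for a proportion at least $\varepsilon$ of the $L\in Q^I_M$. Averaging
Lemma~\ref{translates} over $L\in Q^I_M$, we obtain $\varepsilon|S_n^I|\le6\eta|S_n|$.

There are fewer than $2^d$ sets $I$. By the choice of $\eta$, the sets $S^I_n$ together cover at most half of $S_n$.
Every other point of $S_n$ has at most $k$ coordinates greater than or equal to $M$, and $\Delta_n$ contains at most
$2^dM^dn^k$ such points. Hence $|S_n|\le2^{d+1}M^dn^k$.
\end{proof}

Since $Q_n\subset\Delta_{dn}$, the variable $\zeta:=\xi_{S_{dn}}$ satisfies $H(\xi_t|\zeta)\le\eta$ for every
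$t\in Q_n$. Therefore $K_\varepsilon(n)\le|S_{dn}|\log|\Alph|=O(n^k)$.

Suppose that $k=0$, so that $S$ is finite. Let $\Lambda$ be the set of $t\in\ZZ^d$ such that
$\PP(\xi_t\ne\xi_0)\le1/4$. By Lemma~\ref{twosites}, this probability is at most $12\delta\le1/8$ on $\Lambda$.
By stationarity and the triangle inequality, $\Lambda$ is then a subgroup. By \eqref{guess}, for each $t\in\NN^d$
there is a map $g_t\colon\Alph^S\to\Alph$ such that $\PP(\xi_t\ne g_t(\xi_S))\le\eta$. If $g_t=g_{t'}$, then
$t-t'\in\Lambda$. There are only finitely many such maps, so each basis vector of $\ZZ^d$ has a nonzero multiple in
$\Lambda$. Thus $\Lambda$ has finite index.

Suppose now that $k\ge1$, and take $I$ of cardinality $k$ with $h_I\ge\log2-\varepsilon$. Let $\zeta$ be as in the
definition of $K_\varepsilon(n)$. The cube $Q_n$ is a disjoint union of translates of $Q_n^I$, and one of them,
say $F$, satisfies $\sum_{t\in F}H(\xi_t|\zeta)\le\varepsilon n^k$. Then
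$$ h_I\,n^k\ \le\ H(\xi_F)\ \le\ H(\zeta)+\varepsilon n^k, $$
which is the lower bound for $K_\varepsilon(n)$.

Finally, enumerate $Q_n^I$ in lexicographic order. Recall that $h_I$ is the entropy of $\xi_0$ conditioned on its
lexicographic past in $\ZZ^I$. So the successive conditional entropies are all at least $h_I$, and their mean tends
to $h_I$. Given $\gamma>0$, more than half of them are thus within $\gamma$ of $h_I$ when $n$ is large.
By Proposition~\ref{quantized}, $|h_I-\log N|\le\eta$ for some integer $N$, and $N\ge2$ because $h_I>\eta$.
This completes the proof of Theorem~\ref{fields}. \qed

\section{Pairwise independent joinings in zero entropy}

In this section $d=1$ and $\delta_0:=\delta_0(1,1/4)\le1/96$.

\subsection{Triple correlations}

\begin{proof}[Proof of Theorem~\ref{gap}]
Choose $0<c\le1/4$ such that $3\bin(c)\le\delta_0$, and suppose that the inequality fails. Changing the sign of
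$f_1$ if necessary, we have $\int f_1f_2f_3\,d\lambda>1-c$.

Let $u^i_t:=1$ if $f_i(T_i^tx_i)\ge0$, and $u^i_t:=-1$ otherwise. The processes $u^1,u^2,u^3$ are pairwise independent.
We have $f_1f_2f_3\le0$ wherever $u_0^1u_0^2u_0^3=-1$, so this event has probability at most $c$. Hence each of the
three symbols has entropy at most $\bin(c)$ given the other two. Also,
$|\EE u_0^1|\le\EE|u^1_0-f_1|=1-\EE|f_1|\le c$. Finally,
$$ H\bigl(u^2_{[0,n)}\bigr)\ =\ H\bigl(u^2_{[0,n)}\,\big|\,u^3_{[0,n)}\bigr)\ \le\ H\bigl(u^1_{[0,n)}\bigr)+n\bin(c). $$
Since $h(u^1)=0$, this gives $h(u^2)\le\bin(c)$, and likewise $h(u^3)\le\bin(c)$.

The three processes need not have the same law, so we symmetrize. Let $(v^1,v^2,v^3)$ and $(w^1,w^2,w^3)$ be copies
of $(u^1,u^2,u^3)$, the three copies being independent, and put
$$ \xi^1:=(u^1,v^2,w^3),\qquad \xi^2:=(v^1,w^2,u^3),\qquad \xi^3:=(w^1,u^2,v^3). $$
This is a triple of defect at most $3\bin(c)\le\delta_0$, and $h(\xi^1)\le2\bin(c)<\log2-1/4$. By
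Theorem~\ref{main} there exists $p\ge1$ such that $\PP(u^1_{jp}\ne u^1_0)\le1/8$ for all $j$. But $T_1^p$ is ergodic,
so the Ces\`aro means of these probabilities tend to $\frac12\bigl(1-(\EE u_0^1)^2\bigr)>1/8$. This is a contradiction.
\end{proof}

\subsection{Finitary codes}

\begin{proof}[Proof of Theorem~\ref{finitary}]
Assume that $h(\xi)=0$. Let $e_r$ be the general term in \eqref{summable}, and put $H_n:=H(\xi_{[0,n)})$, so that
$H_{n+1}-H_n\to0$. The given joining induces a pairwise independent self-joining of the zero-entropy process
$(\xi_{[t,t+n)})_{t\in\ZZ}$, whose alphabet is $\Alph^n$. Its defect is
$$ \delta(n)\ =\ H\bigl(\xi^3_{[0,n)}\,\big|\,\xi^1_{[0,n)},\xi^2_{[0,n)}\bigr). $$
The conditional entropy of a single $\xi^3_t$ is at most $e_j$, where $j=\min(t,n-1-t)$. For $n>2r$, we reveal first
the symbols with $r\le t<n-r$ and then the others, and we obtain
$$ \delta(n)\ \le\ 2\sum_{j\ge r}e_j+(H_n-H_{n-2r}). $$
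Letting $n$ and then $r$ tend to infinity, we see that $\delta(n)\to0$.

As $\delta_0$ does not depend on the alphabet, there exists $n_0$ such that $\delta(n)\le\delta_0$ for all $n\ge n_0$.
Let $p$ be given by Theorem~\ref{main} for the blocks of length $n_0$, and set
$\rho_n:=\PP(\xi_{[p,p+n)}\ne\xi_{[0,n)})$. Then $\rho_n\le12\delta(n)$ for $n=n_0$. If this holds for some $n\ge n_0$,
then $\rho_{n+1}\le2\rho_n\le1/4$, and Lemma~\ref{twosites}, applied to the blocks of length $n+1$, gives
$\rho_{n+1}\le12\delta(n+1)$. Therefore $\rho_1\le\rho_n\to0$, and $\xi$ has period $p$ almost surely.
\end{proof}

\section{Comments and questions}

\subsection*{The relative case}

Given the base point, the colouring process of \cite{rue04} is distributed according to the Haar measure of a closed
subgroup of $\{-1,1\}^{\ZZ}$. Two conditionally independent colourings and their product satisfy an exact three-dot
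relation, and the $3^n$ sites of a passage through the $n$-th tower carry $2^n$ independent signs. The relative
versions of our theorems are thus false. The proof of Proposition~\ref{quantized} still works for the conditional law.
What fails is the inequality $\psi(t)\le\phi(t-L)$ in Lemma~\ref{translates}, because the conditional law is not
stationary.

\subsection*{Convolutions}

We have required the independence of only one pair in a triple. Let $\Gamma$ be a finite group, and let $\mu$ be a
shift-invariant probability on $\Gamma^{\ZZ^d}$ with $\bar d(\mu*\mu,\mu)\le\beta\le1/2$. Join two independent samples
with a third one which is $\bar d$-close to their product. By Fano's inequality, this triple has defect at most
$\bin(\beta)+\beta\log|\Gamma|$. So Theorem~\ref{fields} applies to all measures which are close enough to their
convolution square.

\subsection*{The hypotheses cannot be dropped}

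Theorem~\ref{main} fails when the three symbols are only required to be correlated. Cut the line into intervals of
length $n$ in three ways, with independent uniform offsets. Give independent fair signs to the intervals of the first
two partitions. Give to each interval of the third the product of the two signs seen at its midpoint. Reading the
signs at the integers, we get a pairwise independent self-joining with
$$ \EE\,\xi_0^1\xi_0^2\xi_0^3\ =\ \int_{-1/2}^{1/2}(1-|s|)^2\,ds\ =\ \frac7{12}. $$
Yet $h(\xi)=(\log2)/n$, and $\PP(\xi_t\ne\xi_0)=1/2$ for $|t|\ge n$.

In Theorem~\ref{finitary}, summability cannot be replaced by the bound $O(1/r)$. Let $\xi$ be the Sturmian coding of
the rotation by the golden ratio. Code the three points $x$, $y$ and $2y-x$, where $x$ and $y$ are independent and
uniform on the circle. This self-joining is pairwise independent. The windows of radius $r$ locate $x$ and $y$ up to
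$O(1/r)$, so $e_r=O(1/r)$. However, $\xi$ is aperiodic and has zero entropy.

\subsection*{Connected groups}

In the last example, three suitable characters of the circle have a product equal to $1$. Hence
Theorem~\ref{gap} does not extend to complex functions under total ergodicity alone. Does it extend when $T_1$ is
weakly mixing? Our proof does not apply, because the carries give a defect bounded away from zero to every fine
partition of the circle into equal arcs. This seems to be the next case to understand on the way to the question of
del Junco and Rudolph.

\end{document}
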